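\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\LE}{\mathbf{LE}}
\newcommand{\Es}{\mathrm{Es}}
\newcommand{\bEs}{\overline{\mathrm{Es}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\epsilon}

\title{A short proof of the escape asymptotics for\\ four dimensional loop-erased random walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lawler, Sun and Wu proved that $(\log n)^{1/3}$ times the escape probability of loop-erased random walk in $\Z^4$ has a nontrivial limit, almost surely and in every $L^p$, and that an associated third moment tends to $\pi^2/24$. We give a short, self-contained proof. Reversing the loop-erasure shows that distant scales of the path are nearly independent. Martingale convergence then gives a limit under an implicit normalization, and one exact formula identifies the normalization. No slowly recurrent sets, cut times or capacity estimates are used.
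\end{abstract}

\section{Introduction}

Erasing the loops of a simple random walk (SRW) in the order in which they form produces a random self-avoiding path, the loop-erased random walk (LERW) of Lawler \cite{L80}. Up to time reversal, the chance that a step survives the erasure is the chance that an SRW escapes from an independent LERW with the same starting point. In the critical dimension four, this escape probability decays like a power of a logarithm. Lawler obtained the Gaussian scaling limit in \cite{L86}. In \cite{L95}, using his theory of slowly recurrent sets \cite{L92}, he showed that the power is $1/3$, with bounds that match up to constants. Lawler, Sun and Wu \cite{LSW} then proved that the renormalized escape probability converges. Their theorem is an input to later work on the capacity of LERW \cite{Mar} and on the local scaling limit of the uniform spanning tree of $\Z^4$ \cite{Liu}, and we know of no other proof of it. This paper gives a shorter and more elementary one.

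The results are stated in Section~\ref{sec:results}. Section~\ref{sec:outline} describes the argument and compares it with earlier work.

\subsection{Escape probability of LERW}\label{sec:results}

Let $S$ and $W$ be independent SRWs on $\Z^4$. They start at the origin unless a starting point $x$ is indicated by $\P^x$ or $\E^x$. We write $\LE(\omega)$ for the chronological loop-erasure of a finite or transient path $\omega$, and we identify a path with its range in set operations. Put $\eta=\LE(S[0,\infty))$ and
\[
X_n=(\log n)^{1/3}\,\P\{W[1,n^2]\cap\eta=\emptyset\mid\eta\}.
\]

\begin{theorem}\label{thm:limit}
The sequence $X_n$ converges almost surely, and in $L^p$ for every $p>0$. Its limit satisfies $0<\P\{X_\infty>0\}<1$.
\end{theorem}

\begin{theorem}\label{thm:const}
If $W',W''$ are two further independent SRWs from the origin, then
\[
(\log n)\,\P\bigl\{(W[1,n^2]\cup W'[1,n^2])\cap\eta=\emptyset,\ W''[0,n^2]\cap\eta=\{0\}\bigr\}\longrightarrow\frac{\pi^2}{24}.
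\]
\end{theorem}

The third result concerns finite loop-erasures. For real $t\ge0$, let $B_t=\{x\in\Z^4:|x|<e^t\}$, and let $\sigma_t$ be the exit time from $B_t$ of the walk under consideration. For $K\subset\Z^4$, let $\Es(K)=\P\{W[0,\infty)\cap K=\emptyset\}$, and let $G^K(x,y)$ be the expected number of visits to $y$ by an SRW from $x$ before it hits $K$. Set
\[
\Gamma=\eta\setminus\{0\},\qquad \eta^j=\LE(S[0,j]),\qquad \Gamma^j=\eta^j\setminus\{0\},
\]
\[
Z_n=\Es(\Gamma^{\sigma_n}),\qquad G_n=G^{\Gamma^{\sigma_n}}(0,0),\qquad G_\infty=G^\Gamma(0,0).
\]

\begin{theorem}\label{thm:moments}
For all $r,s\in[0,\infty)$, the sequence $n^{r/3}\,\E[Z_n^rG_n^{-s}]$ has a limit $c_{r,s}\in(0,\infty)$, and $c_{3,2}=\pi^2/24$.
\end{theorem}

These are Theorems 1.1, 1.2 and 1.5 of \cite{LSW}. We do not revisit the uniform long-range estimate or the two applications in that paper.

\subsection{Outline of the proof}\label{sec:outline}

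We work with the nonincreasing process
\[
U(t)=\Es(\Gamma\cap B_t),
\]
and deduce the three theorems from the following one.

\begin{theorem}\label{thm:main}
As $t\to\infty$, $t^{1/3}U(t)$ converges almost surely and in every $L^p$ to a random variable $Z_\infty$ with $\E[Z_\infty^3G_\infty^{-2}]=\pi^2/24$.
\end{theorem}

Cut space into annuli at the radii $e^{i^2}$. Crossing the $i$th annulus multiplies $U$ by about $1-Y_i$, where $Y_i$ is the probability that $W$ hits the part of $\eta$ in that annulus. This variable is of order at most $1/i$. Once a thin layer is removed, it is also nearly independent of the part of $\eta$ further in (Proposition~\ref{prop:indep}). Therefore $U(i^2)/\phi_i$, with $\phi_i=\exp\{-\sum_{k<i}\E Y_k\}$, is a martingale up to summable errors. In Section~\ref{sec:limit} we show that it converges in every $L^p$, without knowing the size of $\phi_i$.

In Section~\ref{sec:exact} we write $\E Y_i$, up to a summable error, as a sum of expected products of three escape factors. Each factor divided by $\phi_i$ is by then known to converge, so H\"older's inequality shows that the sum is asymptotic to a constant times $i\phi_i^3$. Hence $\phi_i^{-3}$ grows like $i^2$, which gives both the exponent and the constant.

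Several ideas come from earlier work. Comparing the escape probability with a product over annuli, and closing the recursion through a third moment, is the strategy of \cite{L95,LSW}. The decomposition at the first point of $\eta$ visited by $W$ is taken from \cite{LSW}. Lemmas~\ref{lem:upper} and~\ref{lem:lower} are versions of Lawler's classical intersection estimates \cite[Chapter 3]{L91}. Proposition~\ref{prop:indep} is close in spirit to Masson's result that the two ends of an LERW are independent up to constants \cite{Mas}. The convergence argument is the usual one for quasi-martingales \cite{Fisk}.

There are two main differences from \cite{LSW}. First, Proposition~\ref{prop:indep} applies directly to $\eta$, so we never compare $\eta$ with loop-erasures of separate pieces of $S$. That comparison is what requires cut times and capacity deviations there. Second, we evaluate the third moment only to first order, and only after $L^p$ convergence is available. This removes the quantitative analysis of four conditioned walks. Our only inputs specific to random walk are the textbook estimates \eqref{eq:green}--\eqref{eq:harnack}.

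\section{Preliminaries}\label{sec:pre}

\subsection{Notation and standard facts}

The positive constants $c,C$ may change from line to line, and may depend on an exponent $p$ when one is present. Write $A(t,t')=B_{t'}\setminus B_t$, $G(x)=G^\emptyset(0,x)$, and
\[
H(x,K)=\P^x\{W[0,\infty)\cap K\ne\emptyset\},\qquad H(K)=H(0,K),\qquad
\bEs(K)=\P\{W[1,\infty)\cap K=\emptyset\}.
\]
The function $H(x,\cdot)$ is monotone and subadditive. If $0\notin K$, splitting $W$ at its last visit to $0$ gives
\begin{equation}\label{eq:lastexit}
\Es(K)=G^K(0,0)\,\bEs(K\cup\{0\}),\qquad 1\le G^K(0,0)\le G(0).
\end{equation}

We use the Green function bound, the local central limit theorem and the difference estimate for harmonic functions \cite[Chapters 2, 4 and 6]{LL}, in the following forms:
\begin{gather}
c(1+|x|)^{-2}\le G(x)\le C(1+|x|)^{-2};\label{eq:green}\\
\P\{S_k=x\}\le \frac{C}{(k+1)^{2}},\qquad \P\{S_k=x\}+\P\{S_{k+1}=x\}\sim\frac{8}{\pi^2k^2}\ \text{ for fixed }x;\label{eq:lclt}\\
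|f(x)-f(0)|\le C|x|e^{-t}f(0)\quad\text{if $f\ge0$ is harmonic on $B_t$ and $x\in B_{t-1}$.}\label{eq:harnack}
\end{gather}
Since $\E G(x+S_m)=\sum_{k\ge m}\P\{S_k=x\}$, we get
\begin{equation}\label{eq:EG}
\E G(x+S_m)\le \frac{C}{m+1},\qquad \E G(x+S_m)\sim\frac4{\pi^2m}\ \text{ for fixed }x.
\end{equation}
Optional stopping for the superharmonic function $G$ gives
\begin{equation}\label{eq:return}
H(x,B_t)\le Ce^{2t}G(x).
\end{equation}

A \emph{time of scale $t$} is either $\sigma_t$ or a deterministic integer $\tau$ with $|\log\tau-2t|\le1$. If $\tau$ is such a time and $1\le L\le t$, then with probability at least $1-Ce^{-2L}$,
\begin{equation}\label{eq:scale}
S[0,\tau]\subset B_{t+L}\qquad\text{and}\qquad S[\tau,\infty)\cap B_{t-L}=\emptyset.
\end{equation}
The first part follows from Kolmogorov's inequality, and the second from \eqref{eq:return} with \eqref{eq:green} or \eqref{eq:EG}.

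\subsection{Intersections of simple random walks}

\begin{lemma}\label{lem:upper}
For each $p\ge1$ there is $C$ such that, for all $t,\ell\ge1$,
\[
\bigl\|H\bigl(S[0,\infty)\cap A(t,t+\ell)\bigr)\bigr\|_p\le C\ell/t.
\]
\end{lemma}

\begin{proof}
By subadditivity we may take $\ell=1$. We may also take $t$ large and $p$ an integer. Let
\[
D_j=\sum_{k\ge j}G(S_k-S_j)\,\one\{S_k-S_j\in B_{t-1}\}.
\]
For each integer $2\le l\le t-1$, Kolmogorov's inequality shows that $\sigma_l-\sigma_{l-1}\ge ce^{2l}$ with probability at least $1/2$, given the path up to $\sigma_{l-1}$. In that case the times in $[\sigma_{l-1},\sigma_l)$ contribute at least a positive constant to $D_0$. Comparison with a binomial variable gives $\delta>0$ such that $\P\{D_0<\delta t\}\le Ce^{-ct}$.

Call a time $j$ with $S_j\in A(t,t+1)$ good if $D_j\ge\delta t$, and bad otherwise. The variable $D_j$ is independent of $S_j$, and $H(\{x\})\le G(x)$. So the hitting probability of the set of points visited at bad times has mean at most
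\[
\P\{D_0<\delta t\}\sum_{x\in A(t,t+1)}G(x)^2\le Ce^{-ct}.
\]
As it is at most $1$, its $L^p$ norm is at most $Ce^{-ct/p}$.

The superharmonic function $f(x)=\sum_kG(x-S_k)\one\{S_k\in A(t-1,t+2)\}$ is at least $\delta t$ at each point visited at a good time. Hence the set of these points has hitting probability at most $f(0)/(\delta t)\le Ce^{-2t}T/t$, where $T$ is the total time that $S$ spends in $B_{t+2}$. By the Markov property, $\E T^p\le p!\,(\sup_x\E^xT)^p\le Ce^{2tp}$.
\end{proof}

\begin{lemma}\label{lem:lower}
For all large $t$, $\E U(t)\ge c/t$.
\end{lemma}

\begin{proof}
The sequence $e_j=\E\,\bEs(S[0,j])$ is nonincreasing. Consider the walk $S_m+W$. It visits some $S_j$ with $j\le m$. Decompose according to the least such $j$ and the last visit to $S_j$, after which the walk avoids $S[0,j]$. The set $S[0,j]-S_j$ has the law of $S[0,j]$ and is independent of $S_m-S_j$, so
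\[
1\le\sum_{j=0}^m\E\bigl[G(S_m-S_j)\,\bEs(S[0,j]-S_j)\bigr]\le C\sum_{j=0}^m\frac{e_j}{m-j+1}.
\]
Taking $m=k^2$ gives $1\le C/k+Ce_k\log k$, so $e_k\ge c/\log k$ for large $k$. Let $k=\lceil e^{4t}\rceil$. By \eqref{eq:scale}, $\Gamma\cap B_t\subset S[0,k]$ outside an event of probability $Ce^{-2t}$. Thus $\E U(t)\ge e_k-Ce^{-2t}$.
\end{proof}

\subsection{Walks that avoid a set}

The next lemma says that avoiding a set has little effect on the walk far from that set. It holds for every set, however unlikely the avoidance may be.

\begin{lemma}\label{lem:forget}
There are $L_0\ge1$ and $C$ with the following property. Let $L\ge L_0$, $K\subset B_t$ and $x\in B_t$, and let $F\ge0$ be a function of the path $W[\sigma_{t+L},\infty)$. Then
\[
\E^x\bigl[F;\,W[1,\sigma_{t+L}]\cap K=\emptyset\bigr]\le(1+Ce^{-L/2})\,\P^x\{W[1,\infty)\cap K=\emptyset\}\,\E F.
\]
In particular, if $\P^x\{W[1,\infty)\cap K=\emptyset\}>0$, the law of $W[\sigma_{t+L},\infty)$ given this event is within total variation distance $Ce^{-L/2}$ of its unconditioned law from the origin.
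\end{lemma}

\begin{proof}
We may assume that $F$ is bounded. Let $E=\{W[1,\sigma_{t+L/2}]\cap K=\emptyset\}$. The function $y\mapsto\E^yF$ is harmonic on $B_{t+L}$. By the strong Markov property at $\sigma_{t+L/2}$ and \eqref{eq:harnack}, the left side is at most $\P^x(E)(1+Ce^{-L/2})\E F$. By \eqref{eq:return}, $\P^x\{W[1,\infty)\cap K=\emptyset\}\ge\P^x(E)(1-Ce^{-L})$. This proves the inequality. The last claim follows because a probability measure bounded by $1+\delta$ times another is within distance $\delta$ of it.
\end{proof}

\begin{corollary}\label{cor:split}
Let $L_0\le L\le t$ and $0\notin K$. Write $K_s=K\cap B_s$ and $K'=K\setminus B_t$.
\begin{enumerate}
\item[(a)] If $K\cap A(t,t+L)=\emptyset$, then $\Es(K)=\Es(K_t)\,(1-H(K'))+O(e^{-L/2})$.
\item[(b)] $0\le\Es(K_t)-\Es(K)\le C\,\Es(K_{t-L})\,H(K')$.
\item[(c)] If $y\notin B_{t+L}$, then
\[
\Bigl|\frac{G^K(0,y)}{G(y)}-\Es(K_t)\Bigr|\le Ce^{-L}+C\,\Es(K_{t-L})\,\bigl[H(K')+H(y,K')\bigr].
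\]
\end{enumerate}
\end{corollary}

\begin{proof}
Part (a) is the total variation bound for the set $K_t$. Part (b) is the inequality of Lemma~\ref{lem:forget} for the set $K_{t-L}$, with $F$ the indicator that $W$ hits $K'$.

For (c), let $\tau$ be the hitting time of $K_t$. By \eqref{eq:harnack} applied to $G(y-\cdot)$,
\[
G^{K_t}(0,y)=G(y)-\E[G(y-W_\tau);\tau<\infty]=G(y)\,[\Es(K_t)+O(e^{-L})].
\]
Let $F$ count the visits of $W$ to $y$ from the hitting time of $K'$ onwards. Lemma~\ref{lem:forget} gives
\[
0\le G^{K_t}(0,y)-G^K(0,y)\le\E\bigl[F;\,W[1,\sigma_t]\cap K_{t-L}=\emptyset\bigr]\le C\,\Es(K_{t-L})\,\E F.
\]
Give a path of length $k$ the weight $8^{-k}$. Then $\E F$ is the total weight of the paths from $0$ to $y$ that meet $K'$. Stopping at the first such visit shows that those which visit a point $x\in K'$ with $|x-y|\ge|y|/2$ have weight at most $CG(y)H(K')$. All others visit a point $x\in K'$ with $|x|\ge|y|/2$, and reversing them bounds their weight by $CG(y)H(y,K')$.
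\end{proof}

\subsection{Near independence of distant scales}

Say that a time $j$ is \emph{retained} if $S[j+1,\infty)\cap\eta^j=\emptyset$. The retained times $\rho_0<\rho_1<\cdots$ are the last visits of $S$ to the successive points of $\eta$. They satisfy $\eta[0,k]=\eta^{\rho_k}$ and $\eta[k,\infty)=\LE(S[\rho_k,\infty))$. Summing over the value of $\rho_k$ gives the \emph{domain Markov property} \cite[Section 7.3]{L91}: given $\eta[0,k]=\gamma$, the rest of $\eta$ is the loop-erasure of an SRW from the end of $\gamma$, conditioned to avoid $\gamma$ at all positive times.

We write $\omega^R$ for the reversal of a finite path $\omega$. The next fact is due to Lawler \cite[Section 7.2]{L91}, and we recall a proof.

\begin{lemma}\label{lem:reverse}
Let $\omega$ be a random finite path. Suppose the probability of each path depends only on its first point, its last point and its number of visits to each site. Then $\LE(\omega^R)^R$ and $\LE(\omega)$ have the same law.
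\end{lemma}

\begin{proof}
Attach small variables $w_x$ to the sites of a finite set $V$, and weight each path in $V$ by the product of $w_x$ over all its visits. Let $\Delta(V)=\det(\one_{x=y}-w_x\one_{|x-y|=1})_{x,y\in V}$. A path with loop-erasure $\beta$ is made of $\beta$ and, for each $k$, a loop at $\beta_k$ in $V_k=V\setminus\{\beta_0,\dots,\beta_{k-1}\}$. By Cramer's rule, these paths have total weight
\[
\prod_kw_{\beta_k}\frac{\Delta(V_{k+1})}{\Delta(V_k)}=\frac{\Delta(V\setminus\beta)}{\Delta(V)}\prod_{x\in\beta}w_x.
\]
This is unchanged when $\beta$ is reversed. Comparing coefficients, we see that among the paths with given visit numbers, as many satisfy $\LE(\omega)=\beta$ as satisfy $\LE(\omega^R)=\beta^R$.
\end{proof}

\begin{lemma}\label{lem:stable}
Let $\omega'$ be a finite initial segment of a finite or transient path $\omega$, and let $D\subset D'\subset\Z^4$. Suppose that $\omega$ stays in $D$ from the end of $\omega'$ onwards, and stays in $D'$ from its first visit to $D$ onwards. Then $\LE(\omega)\setminus D'=\LE(\omega')\setminus D'$.
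\end{lemma}

\begin{proof}
Let $\beta$ be the part of $\LE(\omega')$ up to its first point in $D$. Loops completed after the end of $\omega'$ close at points of $D$, so $\LE(\omega)$ also begins with $\beta$. Both loop-erasures are subsequences of $\omega$, so their remaining points lie in $D'$.
\end{proof}

\begin{proposition}\label{prop:indep}
Let $t,L\ge0$ and $t+L<t'<\infty$. If $Y$ is a function of the set $\eta\cap A(t+L,t')$ with values in $[0,1]$, then
\[
\E\,\bigl|\E[Y\mid\eta\cap B_t]-\E Y\bigr|\le Ce^{-L/8}.
\]
\end{proposition}

\begin{proof}
We may assume that $L$ is large. Let $r_k=t+kL/4$. For a path $\omega$, let $\psi(\omega)$ be the given function evaluated at $\LE(\omega)\cap A(t+L,t')$.

Let $\gamma$ be $\eta$ stopped on leaving $B_{r_1}$, so that $\gamma\subset B_{r_1+1}$. Condition on $\gamma$, and let $\tilde S$ be the conditioned walk from the domain Markov property. By transience,
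\[
\E[Y\mid\gamma]=\E\psi(\tilde S)=\lim_{N\to\infty}\E\psi(\tilde S[0,\sigma_N]).
\]
The probability that $\tilde S[0,\sigma_N]=\omega$ is proportional to $8^{-|\omega|}(1-H(z,\gamma))$, where $z$ is the last point of $\omega$. The admissible paths start at the end of $\gamma$, end outside $B_N$, and make exactly one visit to $\gamma$ and exactly one to $\Z^4\setminus B_N$. Thus Lemma~\ref{lem:reverse} applies, and
\[
\E\psi(\tilde S[0,\sigma_N])=\E\psi(\tilde S[0,\sigma_N]^R).
\]

By Lemma~\ref{lem:forget}, the laws of $\tilde S[\sigma_{r_2},\infty)$ and $S[\sigma_{r_2},\infty)$ are within distance $Ce^{-L/8}$. In particular, by \eqref{eq:return}, $\tilde S$ returns to $B_{r_3}$ after $\sigma_{t+L}$ with probability at most $Ce^{-L/8}$. If it does not return, Lemma~\ref{lem:stable} with $D=B_{r_3}$ and $D'=B_{t+L}$ gives $\psi(\tilde S[0,\sigma_N]^R)=\psi(\tilde S[\sigma_{r_2},\sigma_N]^R)$. Therefore, for $N>t'$,
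\[
\E\psi(\tilde S[0,\sigma_N])=\E\psi(S[\sigma_{r_2},\sigma_N]^R)+O(e^{-L/8}).
\]
The first term on the right does not depend on $\gamma$. Hence $|\E[Y\mid\gamma]-\E Y|\le Ce^{-L/8}$.

Finally, $\eta\cap B_t=\gamma\cap B_t$ unless $S$ returns to $B_t$ after $\sigma_{r_1}$, which has probability $O(e^{-L/2})$. So $|\E[Y-\E Y;E]|\le Ce^{-L/8}$ for every event $E$ determined by $\eta\cap B_t$, and the result follows.
\end{proof}

\section{The limit under an implicit normalization}\label{sec:limit}

Until the end of Section~\ref{sec:norm}, $i$ is a positive integer, taken large in all estimates, and
\[
t=i^2,\qquad t'=(i+1)^2,\qquad L=i^{1/4},\qquad a=\lceil e^{2t}\rceil,\qquad b=\lceil e^{2t'}\rceil.
\]
We write $\eps_i$ for any deterministic sequence that is \emph{fast decaying}, meaning $O(i^{-k})$ for every $k$. An event holds \emph{with overwhelming probability} if it fails with probability at most $\eps_i$. Examples are the events \eqref{eq:scale} at any scale larger than $t/2$. By Lemma~\ref{lem:upper} and Markov's inequality with large $p$, two more examples are
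\begin{equation}\label{eq:thin}
H\bigl(S[0,\infty)\cap A(t-L,t'+L)\bigr)\le i^{-3/4},\qquad H\bigl(S[0,\infty)\cap A(s,s+3L)\bigr)\le i^{-3/2},
\end{equation}
the second uniformly in deterministic $s\ge t/2$. Indeed, these variables have $L^p$ norms $O(i^{-1})$ and $O(i^{-7/4})$.

\subsection{An approximate martingale}

Define
\[
u_i=U(i^2),\qquad Y_i=H(\Gamma\cap A(t+L,t')),\qquad h_i=\E Y_i,\qquad \phi_i=\exp\Bigl\{-\sum_{k<i}h_k\Bigr\}.
\]
Lemma~\ref{lem:upper} gives $h_i=O(1/i)$. Thus $\phi_{i+1}/\phi_i\to1$ and $ci^{-C}\le\phi_i\le1$. In particular, a fast decaying error remains so after division by a power of $\phi_i$.

\begin{proposition}\label{prop:conv}
The variables $M_i=u_i/\phi_i$ converge almost surely and in every $L^p$ to a limit $M$ with $\E M>0$.
\end{proposition}

\begin{proof}
Let $K=(\Gamma\cap B_{t'})\setminus A(t,t+L)$. By Corollary~\ref{cor:split}(a), $\Es(K)=u_i(1-Y_i)+O(e^{-L/2})$. A walk that avoids $K$ and hits $\Gamma\cap B_{t'}$ must avoid $\Gamma\cap B_t$ and hit $\Gamma\cap B_{t+L}$. So Corollary~\ref{cor:split}(b) gives
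\[
0\le\Es(K)-u_{i+1}\le U(t)-U(t+L)\le Cu_{i-1}\,H(\Gamma\cap A(t,t+L)).
\]
By \eqref{eq:thin}, with overwhelming probability we have $Y_i^2\le i^{-3/2}$ and
\[
u_{i+1}=u_i(1-Y_i)+O(i^{-3/2}u_{i-1}+\eps_i).
\]
Fix an integer $p\ge1$. Since $u_{i+1}\le u_i\le u_{i-1}\le1$, on the same event
\[
u_{i+1}^p=u_i^p(1-pY_i)+O(i^{-3/2}u_{i-1}^p+\eps_i).
\]
Off this event the variables involved are bounded. The sequence $u_i$ is adapted to the filtration $\F_i=\sigma(\eta\cap B_{i^2})$, and Proposition~\ref{prop:indep} gives $\E|\E[Y_i\mid\F_i]-h_i|\le\eps_i$. Also $1-ph_i=e^{-ph_i}+O(i^{-2})$. Conditioning on $\F_i$ and dividing by $\phi_{i+1}^p$, we obtain
\begin{equation}\label{eq:quasi}
\E\,\bigl|\E[M_{i+1}^p\mid\F_i]-M_i^p\bigr|\le Ci^{-3/2}\,\E M_{i-1}^p+\eps_i.
\end{equation}

It follows that $1+\max_{k\le i}\E M_k^p$ grows by a factor of at most $1+Ci^{-3/2}$ at each step. Hence $(M_i)$ is bounded in every $L^p$. By \eqref{eq:quasi} with $p=1$, the variables $R_i=\E[M_{i+1}\mid\F_i]-M_i$ satisfy $\sum_i\E|R_i|<\infty$. So $\sum_iR_i$ converges almost surely, as does the $L^1$-bounded martingale $M_i-\sum_{k<i}R_k$. Thus $M_i$ converges almost surely and, by uniform integrability, in every $L^p$.

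Suppose that $\E M=0$, and put $m_i=\sup_{k\ge i}\E M_k$. Then $m_i\le\sum_{k\ge i}\E|R_k|$, so \eqref{eq:quasi} gives
\[
m_i\le Ci^{-1/2}m_{i-1}+\eps_i.
\]
A bound $m_i=O(i^{-\alpha})$ therefore improves itself to $O(i^{-\alpha-1/2})$, and $m_i$ is fast decaying. This contradicts Lemma~\ref{lem:lower}, which gives $m_i\ge\E u_i\ge ci^{-2}$.
\end{proof}

Since $U$ is monotone and $\phi_{i+1}/\phi_i\to1$, we conclude that
\begin{equation}\label{eq:unif}
\sup_{(i-1)^2\le s\le(i+2)^2}|U(s)/\phi_i-M|\longrightarrow0\quad\text{almost surely and in every }L^p.
\end{equation}

\subsection{Finite loop-erasures}

The expected number of visits to $0$ after time $\sigma_s$ is $O(e^{-2s})$. Hence
\begin{equation}\label{eq:Glocal}
|G^K(0,0)-G_\infty|\le Ce^{-2s}\qquad\text{whenever }K\cap B_s=\Gamma\cap B_s.
\end{equation}

\begin{lemma}\label{lem:finite}
The following limits hold in every $L^p$ as $i\to\infty$.
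\begin{enumerate}
\item[(a)] Uniformly over times $\tau$ of scale $v\in[t,t'+1]$,
\[
\Es(\Gamma^\tau)/\phi_i\to M,\qquad G^{\Gamma^\tau}(0,0)\to G_\infty,\qquad \bEs(\eta^\tau)/\phi_i\to M/G_\infty.
\]
\item[(b)] Uniformly over integers $a<j\le b$,
\[
\frac{G^{\Gamma^j}(0,S_{j+a})}{\phi_i\,G(S_{j+a})}\to M.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
All the variables on the left are bounded by $C/\phi_i$, so we may discard events of fast decaying probability. Put $s=v-2L$. By \eqref{eq:scale}, we may assume that
\[
S[0,\tau]\subset B_{s+3L},\qquad S[\tau,\infty)\cap B_{s+L}=\emptyset,\qquad S[\sigma_{s+L},\infty)\cap B_s=\emptyset.
\]
Lemma~\ref{lem:stable}, with $D=\Z^4\setminus B_{s+L}$ and $D'=\Z^4\setminus B_s$, shows that $\Gamma^\tau\cap B_s=\Gamma\cap B_s$. By \eqref{eq:thin}, we may also assume that $H(\Gamma^\tau\setminus B_s)\le i^{-3/2}$. Corollary~\ref{cor:split}(b) then gives
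\[
\Es(\Gamma^\tau)=U(s)+O(i^{-3/2}U(s-L)).
\]
The three limits in (a) follow from \eqref{eq:unif}, \eqref{eq:Glocal} and \eqref{eq:lastexit} respectively.

For (b), take $\tau=j$, $v=\frac12\log j$ and $y=S_{j+a}$. The event above ensures that $y\notin B_{s+L}$. By time reversal, $H(y,S[0,j])$ has the law of $H(S[a,a+j])$. With overwhelming probability $S[a,2b]\subset A(t-L,t'+L)$, so by \eqref{eq:thin} we may assume that $H(y,\Gamma^j)\le i^{-3/4}$. Corollary~\ref{cor:split}(c) gives
\[
G^{\Gamma^j}(0,y)/G(y)=U(s)+O(i^{-3/4}U(s-L)+e^{-L}),
\]
and \eqref{eq:unif} finishes the proof.
\end{proof}

\section{The exact normalization}\label{sec:exact}

\subsection{A formula for long range intersections}

\begin{lemma}\label{lem:formula}
We have $h_i=q_i+O(i^{-7/4})$, where
\[
q_i=\sum_{a<j\le b}\E\bigl[\bEs(\eta^j)^2\,G^{\Gamma^j}(0,S_{j+a})\bigr].
\]
\end{lemma}

\begin{proof}
Let $J$ be the least retained time $j$ with $S_j\in W[a,\infty)$, and let $J=\infty$ if there is none. Then $J=j$ exactly when
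\begin{itemize}
\item $S[j+1,\infty)$ avoids $\eta^j$, and
\item $W[a,\infty)$ visits $S_j$ and avoids $\eta^j\setminus\{S_j\}$.
\end{itemize}
Given $S[0,j]$ and $W_a$, these two events are independent. Let $\beta=(\eta^j)^R-S_j$, a path from $0$ to $-S_j$. The first event has conditional probability $\bEs(\beta)$. Splitting $W$ at its last visit to $S_j$ shows that the second has conditional probability $G^{\beta\setminus\{0\}}(0,W_a-S_j)\,\bEs(\beta)$.

By Lemma~\ref{lem:reverse}, $\beta$ has the law of $\LE(S[0,j]^R-S_j)$, which is the law of $\eta^j$. Replacing $\beta$ by $\eta^j$ replaces its last point $-S_j$ by $S_j$, so
\[
\P\{J=j\}=\E\bigl[\bEs(\eta^j)^2\,G^{\Gamma^j}(0,S_j+W_a)\bigr].
\]
The pairs $(S[0,j],S_j+W_a)$ and $(S[0,j],S_{j+a})$ have the same law. Thus $q_i=\P\{a<J\le b\}$.

It remains to compare this with $h_i$, the probability that $W$ meets $\eta$ in $A(t+L,t')$. Suppose that \eqref{eq:scale} holds for $S$ at the times $a,b$ and for $W$ at the time $a$, and that $W$ does not meet $S$ in $A(t-L,t+L)\cup A(t'-L,t'+L)$. By Lemma~\ref{lem:upper}, this fails with probability $O(L/t)=O(i^{-7/4})$. When it holds, $W[a,\infty)\cap\eta$ consists precisely of the common points of $W$ and $\eta$ outside $B_{t+L}$. If $S_j$ is such a point, then $j>a$, and $j\le b$ if and only if $S_j\in B_{t'}$. So $a<J\le b$ if and only if $W$ meets $\eta$ in $A(t+L,t')$.
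\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:norm}

Let $\xi=M^3G_\infty^{-2}$ and $\kappa=\E\xi$. By Proposition~\ref{prop:conv}, $0<\kappa<\infty$. The variables $V_m=mG(S_m)$ are bounded in $L^{3/2}$, since \eqref{eq:green} and \eqref{eq:lclt} give
\[
\E G(S_m)^{3/2}\le Cm^{-2}\sum_{|x|\le\sqrt m}(1+|x|)^{-3}+Cm^{-3/2}\le Cm^{-3/2}.
\]
By \eqref{eq:EG}, $\E[V_m\mid S[0,k]]\to4/\pi^2$ as $m\to\infty$ for each fixed $k$, and $S[0,k]$ takes finitely many values. Approximating $\xi$ in $L^3$ by $\E[\xi\mid S[0,k]]$, we obtain
\begin{equation}\label{eq:weak}
\E[\xi V_m]\longrightarrow4\kappa/\pi^2.
\end{equation}

The $j$th term of $q_i$ equals $\phi_i^3(j+a)^{-1}\,\E[\xi_{i,j}V_{j+a}]$, where
\[
\xi_{i,j}=\Bigl(\frac{\bEs(\eta^j)}{\phi_i}\Bigr)^2\,\frac{G^{\Gamma^j}(0,S_{j+a})}{\phi_i\,G(S_{j+a})}.
\]
By Lemma~\ref{lem:finite}, $\xi_{i,j}\to\xi$ in $L^3$, uniformly in $a<j\le b$. H\"older's inequality and \eqref{eq:weak} now give
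\[
q_i\sim\frac{4\kappa}{\pi^2}\,\phi_i^3\sum_{a<j\le b}\frac1{j+a}\sim\frac{16\kappa}{\pi^2}\,i\,\phi_i^3.
\]

Put $\tilde\phi_i=\exp\{-\sum_{k<i}q_k\}$. By Lemma~\ref{lem:formula}, $q_i\to0$ and $\phi_i/\tilde\phi_i$ tends to some $\lambda\in(0,\infty)$. Hence
\[
\tilde\phi_{i+1}^{-3}-\tilde\phi_i^{-3}\sim3q_i\,\tilde\phi_i^{-3}\sim\frac{48\kappa\lambda^3}{\pi^2}\,i.
\]
Summing gives $\tilde\phi_i^{-3}\sim24\kappa\lambda^3i^2/\pi^2$, that is,
\begin{equation}\label{eq:phi}
i^2\phi_i^3\longrightarrow\frac{\pi^2}{24\kappa}.
\end{equation}
With \eqref{eq:unif}, this proves the convergence in Theorem~\ref{thm:main}, with $Z_\infty=(\pi^2/(24\kappa))^{1/3}M$. The definition of $\kappa$ gives $\E[Z_\infty^3G_\infty^{-2}]=\pi^2/24$. \qed

\subsection{Proofs of Theorems~\ref{thm:limit}--\ref{thm:moments}}

\begin{proof}[Proof of Theorem~\ref{thm:moments}]
Apply Lemma~\ref{lem:finite}(a) to $\tau=\sigma_n$, where $i^2\le n<(i+1)^2$. By \eqref{eq:phi}, $n^{1/3}Z_n\to Z_\infty$ and $G_n\to G_\infty$ in every $L^p$. Since $1\le G_n\le G(0)$, the limit $c_{r,s}$ exists and equals $\E[Z_\infty^rG_\infty^{-s}]$. This is finite and positive, and $c_{3,2}=\pi^2/24$.
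\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:limit} and~\ref{thm:const}]
Now put $t=\log n$ and $L=\sqrt t$. As $n^2$ is a time of scale $t$, \eqref{eq:scale} for $W$ shows that every set $K$ satisfies
\[
\bEs(K\cap B_{t+L})-Ce^{-2L}\le\P\{W[1,n^2]\cap K=\emptyset\}\le\bEs(K\cap B_{t-L})+Ce^{-2L}.
\]
We have $\bEs(\Gamma\cap B_s)=U(s)$. By \eqref{eq:lastexit} and \eqref{eq:Glocal}, $\bEs(\eta\cap B_s)=U(s)\,[G_\infty^{-1}+O(e^{-2s})]$. Taking $K=\eta$ and $K=\Gamma$, we deduce from Theorem~\ref{thm:main} that
\[
X_n\to X_\infty:=Z_\infty/G_\infty,\qquad X_n':=(\log n)^{1/3}\,\P\{W[1,n^2]\cap\Gamma=\emptyset\mid\eta\}\to Z_\infty,
\]
almost surely and in every $L^p$. We know that $\P\{Z_\infty>0\}>0$. On the other hand, with positive probability $\eta$ passes through all eight neighbors of the origin, and then $X_\infty=0$. This proves Theorem~\ref{thm:limit}.

The three walks in Theorem~\ref{thm:const} are independent given $\eta$. So the expression in that theorem equals $\E[X_n^2X_n']$, which tends to $\E[Z_\infty^3G_\infty^{-2}]=\pi^2/24$.
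\end{proof}

\end{document}
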